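# A short proof of the Li–Liang–Wang estimates for random wave sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liang and Wang bounded the strength of a microlocally isotropic random source by its far-field correlations at one frequency, for polyharmonic, electromagnetic and elastic waves. We show that all three theorems follow from the variance of the far field in a single direction, with no Fourier reconstruction, interpolation or polarization analysis. One further elementary inequality recovers the explicit frequency thresholds of the original proofs, with less smoothness and a smaller, optimal power of the frequency.

## 1. Setting and results

Let $d\in\{2,3\}$, and let $B$ and $S$ be the unit ball and unit sphere of $\mathbb R^d$. We write $|\cdot|$ for the Frobenius norm and $\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\,dx$.

### The source

The source $f$ is a centered $\mathbb R^N$-valued random distribution supported in $B$. Its covariance is a pseudo-differential operator with $N\times N$ symbol $c$. That is, for $\phi,\psi\in C_c^\infty(\mathbb R^d)$,

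$$
\mathbb E\big[\langle f,\psi\rangle\langle f,\phi\rangle^{\top}\big]
=(2\pi)^{-d}\int_B\int_{\mathbb R^d}\psi(x)e^{ix\cdot\zeta}c(x,\zeta)\hat\phi(\zeta)\,d\zeta\,dx. \tag{1}
$$

We use two hypotheses.

- **(H1)** The symbol $c$ is continuous on $\overline B\times\mathbb R^d$. The remainder $r(x,\xi)=c(x,\xi)-\sigma(x)|\xi|^{-m}$ is $O(|\xi|^{-m-1})$ as $|\xi|\to\infty$, uniformly in $x$.
- **(H2)** The *strength* $\sigma$ is continuous and vanishes outside $B$. Its values are real symmetric nonnegative definite matrices.

Both follow from Assumption 1 (scalar sources) or Assumption 2 (vector sources) of [1]; see Remark 1 for conventions. Those assumptions also require Gaussianity, restrict $m$, and require $\sigma^{1/2}\in W_0^{s,4}(B)$ for an integer $s$, which is always at least $2$. By the Leibniz rule and Hölder's inequality, the zero extension of $\sigma$ then belongs to $H^s(\mathbb R^d)$.

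All the estimates are trivial when $\sigma\equiv0$, so we assume $\sigma\not\equiv0$. Put

$$
\tau=\operatorname{tr}\sigma,\qquad A=\int_B\sigma\,dx .
$$

The eigenvalues of $\sigma(x)$ are nonnegative, so

$$
|\sigma(x)|\le\tau(x),\qquad \operatorname{tr}A=\|\tau\|_{L^1}>0. \tag{2}
$$

### The data

The three far-field patterns from [1] that we need all have the form

$$
U(\theta,k)=b\,k^{p/2}P(\theta)\hat f(\nu k\theta),\qquad \theta\in S.
$$

Here $k$ is the wavenumber, $b\neq0$ is a constant depending only on the equation, and $P(\theta)=P(-\theta)$ is an orthogonal projection.

| Waves | $N$ | $p$ | $\nu$ | $P(\theta)$ |
|---|---|---|---|---|
| Polyharmonic, $(-\Delta)^n-k^{2n}$ | $1$ | $d+1-4n$ | $1$ | $1$ |
| Electromagnetic, $d=3$ | $3$ | $2$ | $1$ | $I$ |
| Elastic, compressional part | $d$ | $d-3$ | $(\lambda+2\mu)^{-1/2}$ | $\theta\theta^\top$ |

In the last row, $\lambda$ and $\mu$ are the Lamé constants. Define

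$$
M(k)=\operatorname*{ess\,sup}_{\theta,\omega\in S}\big|\mathbb E[U(\theta,k)U(\omega,k)^\top]\big| .
$$

Let $M_*$ denote the data norm of [1], called $M_{\rm PL}$, $M_{\rm EM}$ or $M_{\rm EL}$ there. It equals $M$ in the first two cases. In the elastic case it is the maximum of $M$ and its shear-wave analogue. Thus $M\le M_*$ in all cases.

### The known theorem

**Theorem A** (Li–Liang–Wang [1, Theorems 3.6, 4.2 and 5.3]). *Let $f$ satisfy Assumption 1 or 2 of [1] with $s>d$, and let it be weakly divergence-free in the electromagnetic case. Put $g=\sigma$ in the first two cases and $g=\tau$ in the elastic case. There is $k_0>1$ such that*

$$
\|g\|_{L^\infty}\le C\,k^{d/s+m-p}\big(1+\|g\|_{H^s}\big)M_*(k)\qquad(k>k_0),
$$

*with $C$ independent of $k$ and $\sigma$.*

The threshold $k_0$ depends on $\sigma$. It does so in [1], and Section 4 shows that it must. To describe it, use (H1) to fix $R>0$ such that

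$$
\Big|\int_B r(x,\xi)\,dx\Big|\le R\,|\xi|^{-m-1}\qquad\text{for }|\xi|=\nu k,\ k>1. \tag{3}
$$

The constants $C_1$ and $C_2$ play this role in [1]. The proofs there give a constant $C$ involving $1/R$, and allow any $k_0>\max\{1,k_*\}$. In the three cases respectively,

$$
k_*=\frac{2R}{A},\qquad k_*=\frac{2R}{|A|},\qquad k_*=\frac{2dR}{\nu\operatorname{tr}A}. \tag{4}
$$

The only previous proof of Theorem A that I know is the original one. It carries out four steps for each equation.

1. Compute the correlations and bound the data from below.
2. Bound every Fourier coefficient $\hat g(\gamma)$ with $|\gamma|\lesssim k$, using a pair of directions adapted to $\gamma$. For elastic waves this needs both wave types, a rotated frame, special polarization vectors and the inversion of a linear system [1, Lemma 5.2].
3. Bound the remaining Fourier coefficients by a Paley–Wiener estimate.
4. Balance the two frequency ranges and absorb the errors using step 1.

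### What is new

Step 1 alone proves Theorem A, and it can be done once for all three equations.

**Theorem 1.** *Assume (H1) and (H2). For every $\varepsilon>0$ there is $k_0>1$ such that*

$$
\|\sigma\|_{L^\infty}\le\|\tau\|_{L^\infty}\le k^{\varepsilon+m-p}M(k)\qquad(k>k_0).
$$

Taking $\varepsilon=d/s$ gives Theorem A with $C=1$ and without the Sobolev factor. The explicit thresholds (4) are not part of the statement of Theorem A, but they too can be kept.

**Theorem 2.** *Assume (H1), (H2), and $\tau\in H^s(\mathbb R^d)$ for some real $s>d/2$. Put $\alpha=d/(s+d/2)$. For every $k>\max\{1,k_*\}$,*

$$
\|\sigma\|_{L^\infty}\le\|\tau\|_{L^\infty}\le C\,k^{\alpha+m-p}\Big(1+\frac{\|\tau\|_{H^s}}{R}\Big)M(k),
$$

*where $C$ depends only on $d,s,m,b,\nu$.*

Since $\alpha<d/s$ and $\|\tau\|_{H^s}\le\sqrt N\,\|\sigma\|_{H^s}$, this gives Theorem A with its original thresholds. It also removes the condition $s>d$. In the elastic case, both theorems bound the whole matrix $\sigma$ from compressional data alone. Neither proof uses step 2 or a substitute for it.

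### Credit and related work

Identity (5) below is standard; see [1] and [2, §4]. Versions of the lower bound (6) appear in [1, Lemmas 3.4 and 5.1], and [1, Remark 3.7] notes the resulting scalar $L^1$ estimate. We prove both (5) and (6) from the definitions.

Inequality (8) is a Gagliardo–Nirenberg inequality, proved by the Fourier splitting familiar from Nash [5]. Qiu, Xu and Zhao [4, Theorem 1.2] use a sign condition in a related problem, with white-noise sources for the fractional Helmholtz equation in $\mathbb R^3$. For ordered strengths they obtain an $L^1$ Lipschitz bound and an $L^\infty$ Hölder bound whose optimal exponent is our $1-\alpha$. Their setting does not include Theorem A.

## 2. Proof of Theorem 1, and hence of Theorem A

**The covariance on plane waves.** We have

$$
\mathbb E\big[\hat f(\xi)\hat f(\eta)^\top\big]=\int_B e^{-i(\xi+\eta)\cdot x}c(x,-\eta)\,dx. \tag{5}
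$$

To see this, take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $2B$. Apply (1) with $\psi(x)=\chi(x)e^{-i\xi\cdot x}$ and $\phi(x)=\chi(tx)e^{-i\eta\cdot x}$, where $0<t<1$. Since $f$ is supported in $B$, the left side of (1) is the left side of (5). After substituting $\zeta=tz-\eta$, the right side is

$$
(2\pi)^{-d}\int_B\int_{\mathbb R^d} e^{ix\cdot(tz-\xi-\eta)}c(x,tz-\eta)\hat\chi(z)\,dz\,dx .
$$

Let $t\to0$. Dominated convergence applies because $c$ is polynomially bounded and $\hat\chi$ is a Schwartz function. Since $(2\pi)^{-d}\int\hat\chi=1$, we obtain (5).

In particular the correlations are continuous, so $M(k)$ bounds them at every pair of directions.

**One direction.** Let $A_{jj}$ be the largest diagonal entry of $A$. Put

$$
P=P(e_j),\qquad a=|PAP|,\qquad \kappa=\nu k .
$$

By (5),

$$
\mathbb E\big[U(e_j,k)U(-e_j,k)^\top\big]
=b^2k^p\,P\Big(\kappa^{-m}A+\int_B r(x,\kappa e_j)\,dx\Big)P .
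$$

Orthogonal projections do not increase the Frobenius norm. Hence (3) gives, for $k>1$,

$$
D(k):=|b|^{-2}\nu^m k^{m-p}M(k)\ \ge\ a-\frac R\kappa . \tag{6}
$$

In all three cases $Pe_j=e_j$, so $A_{jj}$ is an entry of $PAP$. By (2),

$$
a\ge A_{jj}\ge\|\tau\|_{L^1}/N>0. \tag{7}
$$

**Conclusion.** By (6) and (7), $k^{m-p}M(k)$ is bounded below by a positive number for large $k$. Therefore $k^{\varepsilon+m-p}M(k)\to\infty$, and it eventually exceeds the fixed number $\|\tau\|_{L^\infty}$. Finally, $\|\sigma\|_{L^\infty}\le\|\tau\|_{L^\infty}$ by (2). ∎

## 3. Proof of Theorem 2

Let $\rho>0$. In the Fourier inversion formula, use $|\hat\tau|\le\|\tau\|_{L^1}$ on $|\xi|\le\rho$ and Cauchy–Schwarz on $|\xi|>\rho$. Since $s>d/2$, this gives

$$
\|\tau\|_{L^\infty}\le C_{d,s}\big(\rho^d\|\tau\|_{L^1}+\rho^{d/2-s}\|\tau\|_{H^s}\big). \tag{8}
$$

In the three cases, $a=A$, $a=|A|$ and $a\ge\operatorname{tr}A/d$ respectively. So $k>k_*$ implies $R/\kappa\le a/2$, and (6) gives

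$$
R/\kappa\le a/2\le D(k).
$$

Thus $\kappa^{-1}\le D(k)/R$, and (7) gives $\|\tau\|_{L^1}\le2ND(k)$. Taking $\rho=\kappa^{1/(s+d/2)}$ in (8) yields

$$
\|\tau\|_{L^\infty}
\le C_{d,s}\,\kappa^\alpha\Big(\|\tau\|_{L^1}+\frac{\|\tau\|_{H^s}}{\kappa}\Big)
\le C_{d,s}\,\kappa^\alpha\Big(2N+\frac{\|\tau\|_{H^s}}R\Big)D(k).
$$

Substituting the definitions of $\kappa$ and $D$ finishes the proof. ∎

## 4. Sharpness and scope

The proofs are complete. This section explains what cannot be improved.

Take the polyharmonic equation with $n\ge2$ and $f=\sqrt\sigma\,\dot W$, where $\dot W$ is real white noise and $\sqrt\sigma\in C_c^\infty(B)$. This source satisfies Assumption 1 of [1] with $m=0$ and $r=0$, so we may take $R=1$. By (5), its correlations are $b^2k^p\hat\sigma(k\theta+k\omega)$. Since $|\hat\sigma|\le\hat\sigma(0)$, we have $D(k)=\|\sigma\|_{L^1}$ for every $k$.

Fix $h=\varphi^2$, where $0\le\varphi\in C_c^\infty(B)$ and $\varphi(0)=1$. For $0<t\le1$, put $\sigma_t(x)=t^{s-d/2}h(x/t)$. Then

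$$
\|\sigma_t\|_{H^s}\le\|h\|_{H^s},\qquad
D(k)=t^{s+d/2}\|h\|_{L^1},\qquad
\frac{\|\sigma_t\|_{L^\infty}}{D(k)}\asymp t^{-d}. \tag{9}
$$

**The threshold must depend on $\sigma$.** Suppose Theorem A held for all $\sigma_t$ with one constant $C$ at one fixed $k$. Then the last ratio in (9) would stay bounded as $t\to0$, which is false. So there is no version of Theorem A with $k_0$ independent of $\sigma$, even when the remainder is fixed.

**The exponent in Theorem 2 is optimal.** For $\sigma_t$ we have $k_*\asymp t^{-s-d/2}$. Suppose Theorem 2 held with $\alpha'$ in place of $\alpha$. At $k=2k_*$, (9) would give $t^{-d}\lesssim t^{-\alpha'(s+d/2)}$ as $t\to0$. This forces $\alpha'\ge\alpha$.

**The estimates concern one source.** Theorems A, 1 and 2 bound a nonnegative strength, and they do not extend to differences of strengths. For $\ell\ge2$, the strengths $h(x)(1+\ell^{-s}\cos\ell x_1)$ are bounded in $H^s$, and their integrals are bounded below. They differ from $h$ by at least $\ell^{-s}$ in $L^\infty$.

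At fixed $k$, their correlations differ from those of $h$ by

$$
\tfrac12 b^2k^p\ell^{-s}\big(\hat h(\gamma-\ell e_1)+\hat h(\gamma+\ell e_1)\big),\qquad \gamma=k(\theta+\omega).
$$

This decays faster than every power of $\ell$, uniformly in the directions. Hence no Lipschitz or Hölder estimate holds for differences. This kind of obstruction is known; see [3, §2] and [4], which prove logarithmic estimates for differences of white-noise strengths.

## 5. Two remarks on the hypotheses

**Remark 1 (conventions).** The symmetry in (H2) is automatic. Fix $\xi+\eta=\gamma$ in (5), multiply by $|\eta|^m$, and let $|\eta|\to\infty$. The limit is $\hat\sigma(\gamma)$. Exchanging $\xi$ and $\eta$ transposes the left side of (5) and gives the same limit, because $|\xi|/|\eta|\to1$. Hence $\sigma=\sigma^\top$.

As usual, we read the expansion $c=\sigma|\xi|^{-m}+r$ of [1] away from $\xi=0$. Allowing $c$ a singularity at the origin changes nothing. We use (5) only for $\eta\ne0$, and in its proof $\hat\phi$ then tends to zero near the origin, with all derivatives.

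**Remark 2 (Maxwell's equations).** We did not use the divergence-free hypothesis $\nabla(\nabla\cdot f)=0$ of [1]. In fact it forces $\sigma\equiv0$. It implies $\hat f_i(\kappa e_i)=0$ for every $i$ and every $\kappa>0$. By (5),

$$
0=\kappa^m\int_Bc_{ii}(x,\kappa e_i)\,dx\longrightarrow A_{ii}\qquad(\kappa\to\infty).
$$

Thus $\int\tau=0$, and so $\sigma\equiv0$.

For a general current, the electric far field is $\frac{ik}{4\pi}(I-\theta\theta^\top)\hat f(k\theta)$. Our proofs cover this case too. Observe in a direction $\theta\perp e_j$ instead of $e_j$, so that $P=I-\theta\theta^\top$ again satisfies $Pe_j=e_j$. Then (6) and (7) are unchanged. Theorem 1 follows, and Theorem 2 follows with $k_*=2NR/(\nu\operatorname{tr}A)$. The same choice of direction handles elastic shear data alone, with $\nu=\mu^{-1/2}$.
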